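\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\hbx}{\hat{\mathbf x}}
\newcommand{\p}{\partial}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fifth derivatives of the density matrix]
{A Short Proof of the Fifth Derivative Bound for the One-Particle Coulombic Density Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hearnshaw's theorem that the fifth derivatives of the one-particle density matrix of a Coulombic eigenfunction remain bounded at the diagonal, with the same dependence on the density and on the distance to the nucleus. The tools are differentiation along a vector field, Hardy's inequality and the Fourier transform. The proof also identifies the leading singularity as an explicit multiple of $|x-y|^5$, for any number of electrons.
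\end{abstract}

\maketitle

\section{Introduction and results}

An atom with $N\ge2$ electrons at positions $\bx=(x_1,\dots,x_N)\in\R^{3N}$ and a nucleus of charge $Z>0$ at the origin is described by the operator
\[
H=-\Delta+V,\qquad V(\bx)=-\sum_{j=1}^N\frac{Z}{|x_j|}+\sum_{1\le j<l\le N}\frac1{|x_j-x_l|}.
\]
Throughout, $\psi\in H^2(\R^{3N})$ is a complex-valued solution of $H\psi=E\psi$ with $E\in\R$, and no permutation symmetry is imposed. With $\hbx=(x_2,\dots,x_N)$, the \textit{one-particle density matrix} and the \textit{density} are
\[
\gamma(x,y)=\int_{\R^{3N-3}}\psi(x,\hbx)\overline{\psi(y,\hbx)}\,d\hbx,\qquad \rho(x)=\gamma(x,x).
\]

Although $\psi$ is in general no better than locally Lipschitz \cite{kato}, the density is real analytic for $x\ne0$ \cite{fhos04}, and $\gamma$ is real analytic where $x\neq0$, $y\ne0$ and $x\ne y$ \cite{hs22,j22}. At the diagonal $x=y$, Cioslowski \cite{cio} predicted a cusp of the form $|x-y|^5$. Hearnshaw and Sobolev \cite{hs23} showed that the derivatives of order at most four are bounded there, and that those of order five grow at most logarithmically. Hearnshaw \cite[Theorem 1.1]{h} then removed the logarithm. Our purpose is to give a simpler proof of his result, which reads as follows.

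\begin{thm}\label{thm:main}
Let $m(x,y)=\min\{1,|x|,|y|\}$. There is a constant $C$, depending only on $N$, $Z$ and $E$, such that for $|\alpha|+|\beta|=5$ and $0<|x-y|\le m(x,y)/2$,
\[
|\p_x^\alpha\p_y^\beta\gamma(x,y)|\le C\,\norm{\rho}_{L^1(B(x,1))}^{1/2}\norm{\rho}_{L^1(B(y,1))}^{1/2}\times
\begin{cases}
m(x,y)^{-3}&\text{if }|\alpha|,|\beta|\ge1,\\
m(x,y)^{-4}&\text{otherwise.}
\end{cases}
\]
\end{thm}

We prove the bound by finding the singular part of $\gamma$ explicitly, so we obtain a second statement at no extra cost. Let
\[
\tau(x)=\sum_{j=2}^N\int_{\R^{3N-6}}|\psi(x,x,\hbx_{1,j})|^2\,d\hbx_{1,j},
\]
where $x$ occupies the first and the $j$-th slots and $\hbx_{1,j}$ denotes the other variables. For $N=2$ this means $\tau(x)=|\psi(x,x)|^2$.

\begin{thm}\label{thm:cusp}
The function $\tau$ is smooth on $\R^3\setminus\{0\}$, and
\[
\gamma(x,y)+\frac{\pi}{720}\,\tau(y)\,|x-y|^5
\]
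is of class $C^5$ in a neighbourhood of each point $(w_0,w_0)$ with $w_0\neq0$.
\end{thm}

\begin{rem}
\begin{enumerate}
\item If $\tau(w_0)\ne0$, then $\gamma$ is not $C^5$ near $(w_0,w_0)$. At such points the order five in Theorem \ref{thm:main} is optimal.
\item Jecko and No\^us \cite{jn} obtained an expansion of this type for the $(N-1)$-particle density matrix, which is $\gamma$ when $N=2$. They apply the Fourier transform to the analytic representation of $\psi$ at two-particle collisions. We are not aware of an earlier proof of Theorem \ref{thm:cusp} for $N\ge3$.
\end{enumerate}
\end{rem}

The proof studies the Fourier transform of a localised $\gamma$, a function of two momenta $\xi$ and $\eta$, and rests on two facts proved in Section \ref{sec:reg}. First, $\psi$ can be differentiated arbitrarily often along a vector field which translates all the electrons near $x$ together. This makes the transform decay rapidly in $\xi-\eta$. Second, $\nabla_x\psi$ is an explicit sum of pair cusps plus a remainder with two square integrable $x$-derivatives. This determines the transform when $\xi$ is close to $\eta$. In Section \ref{sec:proof} we conclude that the transform of each mixed fifth derivative is an explicit term plus an integrable function. The powers of $m(x,y)$ come from a single rescaling at the outset.

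The proof in \cite{h} uses pointwise bounds for multicluster derivatives, a two-scale partition of unity in all the interparticle distances, the $C^{1,1}$ theorem of \cite{fhos05}, and a case analysis of singular integrals. None of these is needed here, and neither are the derivative bounds of \cite{hs23}.

Several ingredients are borrowed. The vector field is an infinitesimal form of Hunziker's distortion \cite{hu}, which was applied to densities and density matrices in \cite{j10,j22}. The Jastrow factor argument is from \cite{hos}, and rescaling by the distance to a singularity is used in \cite{fs21}. Differentiating once in each of $x$ and $y$ under the integral follows \cite{hs23}. From \cite{h} we take the reduction of pure derivatives to mixed ones by differentiation along the diagonal, and the splitting of $\nabla\psi$ into a Jastrow term and a better term. Pair cusps are isolated in a similar way in \cite{fsob} in order to compute eigenvalue asymptotics, and Sobolev regularity is gained from Hardy's inequality and a Jastrow factor in \cite{fmns}. The link between the pair cusp and a $|\xi|^{-8}$ momentum tail is known in physics from the work of Kimball \cite{kim}.

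\medskip
\noindent\textbf{Notation.}
We write $\bx=(x,\hbx)$, so that $x=x_1$. The standard basis of $\R^3$ is $e_1,e_2,e_3$, and $\p_p=\p_x^{e_p}$. For functions of $\bx$, the symbols $\nabla$ and $\Delta$ refer to all $3N$ variables. For functions of $(x,y)$ we put $\p_{x+y}^\alpha=\prod_p(\p_x^{e_p}+\p_y^{e_p})^{\alpha_p}$. Derivatives are taken in the sense of distributions.

The inner product of $L^2(\R^{3N-3})$, linear in the first entry, is $\jp{\cdot,\cdot}$, and its norm is $\norm{\cdot}$. Also $\jp\xi=(1+|\xi|^2)^{1/2}$. The Fourier transform acts in $x$ only:
\[
\widehat f(\xi)=\int_{\R^3}e^{-i\xi\cdot x}f(x,\cdot\,)\,dx .
\]
The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $N,Z,E$ and on the orders and radii in the statement at hand. They never depend on $\psi$, or on the parameters $m$ and $w_0$ introduced below.

\medskip
\noindent\textbf{Elliptic regularity.}
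Apart from the inequalities of Hardy and Sobolev, we quote only the following standard consequence of interior $L^p$ estimates; see \cite[Theorem 9.11]{gt} and, for this formulation, \cite[Proposition 3.1]{hs23}.

\begin{thm}\label{thm:ell}
Let $\phi\in H^1(B(z,R))$, $z\in\R^n$, be a weak solution of $-\Delta\phi+\mathbf c\cdot\nabla\phi+d\phi=0$, where $|\mathbf c|+|d|\le C_0$. Then for $0<r<R$ we have $\phi\in C^1(\overline{B(z,r)})$ and
\[
\norm{\phi}_{C^1(\overline{B(z,r)})}\le C(n,C_0,r,R)\norm{\phi}_{L^2(B(z,R))}.
\]
\end{thm}

\section{Regularity of the wavefunction}\label{sec:reg}

\subsection{The Jastrow factor}
Define
\[
\omega(z)=-\tfrac14e^{-|z|},\qquad F(\bx)=-2Z\sum_{j=1}^N\omega(x_j)+\sum_{1\le j<l\le N}\omega(x_j-x_l).
\]
Direct calculation gives
\begin{equation}\label{eq:omega}
\widehat\omega(\xi)=-2\pi\jp\xi^{-4},\qquad |\nabla^k\omega(z)|\lesssim e^{-|z|}\big(1+|z|^{1-k}\big),\quad k=1,2,3.
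\end{equation}
Moreover $\Delta\omega=\omega+e^{-|z|}/(2|z|)$, which differs from $1/(2|z|)$ by a bounded Lipschitz function. Hence
\begin{equation}\label{eq:F}
F,\ V-\Delta F\in W^{1,\infty}(\R^{3N}).
\end{equation}
The function $\phi=e^{-F}\psi$ solves $-\Delta\phi-2\nabla F\cdot\nabla\phi+(V-\Delta F-|\nabla F|^2-E)\phi=0$, and the coefficients are bounded. Theorem \ref{thm:ell} therefore gives the familiar Lipschitz estimate
\begin{equation}\label{eq:kato}
\norm{\psi}_{W^{1,\infty}(B(\bx,1/8))}\lesssim\norm{\psi}_{L^2(B(\bx,1/4))},\qquad \bx\in\R^{3N}.
\end{equation}
In particular $\tau$ is finite and continuous, by dominated convergence.

\subsection{Rescaling}\label{sec:scale}
Fix $m\in(0,1]$ and $w_0\in\R^3$ with $|w_0|\ge3m/4$, and let
\[
M=\norm{\rho}_{L^1(B(w_0,3/4))}.
\]
We assume $M>0$, since otherwise $\psi$ vanishes for $x\in B(w_0,3/4)$ and there will be nothing to prove. Put
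\[
w=w_0/m,\qquad B_r=B(w,r),\qquad \Omega_r=B_r\times\R^{3N-3},
\]
and note that $|x|\ge1/4$ on $B_{1/2}$. All cutoffs on $\R^3$ below are translates by $w$ of fixed functions. The rescaled wavefunction
\[
u(\bx)=M^{-1/2}m^{3(N-1)/2}\psi(m\bx)
\]
has density matrix $\gamma_u(x,y)=M^{-1}\gamma(mx,my)$ and satisfies
\begin{equation}\label{eq:u}
\Delta u=mUu,\qquad U=V-mE.
\end{equation}
Let $\Psi(\hbx)=M^{-1/2}m^{3(N-1)/2}\norm{\psi}_{L^2(B(w_0,3/4)\times B(m\hbx,1/4))}$. This function is continuous, and \eqref{eq:kato} and Fubini's theorem show that
\begin{equation}\label{eq:Psi}
|u|\lesssim\Psi(\hbx),\quad |\nabla u|\lesssim m\Psi(\hbx)\quad\text{a.e. in }\Omega_{1/2},\qquad \norm\Psi\lesssim1 .
\end{equation}

We shall use two elementary inequalities on the sets $\Omega_r$. Let
\[
W(\bx)=1+\sum_j|x_j|^{-1}+\sum_{j<l}|x_j-x_l|^{-1}.
\]
Hardy's inequality in the variables $x_2,\dots,x_N$, together with $|x_1|\ge1/4$, gives
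\begin{equation}\label{eq:hardy}
\norm{Wf}_{L^2(\Omega_r)}\lesssim\norm{f}_{H^1(\Omega_r)},\qquad r\le1/2 .
\end{equation}
Next, if $r<r'$, $f\in H^1(\Omega_{r'})$ and $\Delta f\in L^2(\Omega_{r'})$, then $f\in H^2(\Omega_r)$ and
\begin{equation}\label{eq:int}
\norm{\nabla f}_{H^1(\Omega_r)}\lesssim\norm{\nabla f}_{L^2(\Omega_{r'})}+\norm{\Delta f}_{L^2(\Omega_{r'})}.
\end{equation}
To see this, take $\chi=\chi(x)\in C_c^\infty(B_{r'})$ equal to $1$ on $B_r$, and any first order partial derivative $\p$. Since $\Delta(\chi\p f)=\chi\p\Delta f+2\operatorname{div}(\p f\,\nabla\chi)-\p f\,\Delta\chi$, the right side of \eqref{eq:int} controls the $H^{-1}(\R^{3N})$ norm of $(1-\Delta)(\chi\p f)$, which is the $H^1$ norm of $\chi\p f$.

\subsection{Derivatives along a vector field}
Let $v\in\{e_1,e_2,e_3\}$, and let $\chi\in C_c^\infty(B_{1/2})$ be real and equal to $1$ on $B_{2/5}$. The field $b(t)=\frac12\operatorname{curl}\big(\chi(t)\,v\times(t-w)\big)$ on $\R^3$ is divergence free, is supported in $B_{1/2}$, and equals $v$ on $B_{2/5}$. Define
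\[
X=\sum_{j=1}^Nb(x_j)\cdot\nabla_{x_j},\qquad T=\sum_{j=2}^Nb(x_j)\cdot\nabla_{x_j}.
\]
These operators are skew-symmetric on $H^1(\R^{3N})$ and $H^1(\R^{3N-3})$ respectively, for the $L^2$ inner products. On $\Omega_{2/5}$ we have $X=v\cdot\nabla_x+T$.

\begin{lem}\label{lem:X}
For all $k\ge0$ and $r<1/2$,
\[
\norm{X^ku}_{L^2(\Omega_r)}\lesssim1,\qquad\norm{\nabla X^ku}_{H^1(\Omega_r)}\lesssim m .
\]
\end{lem}

\begin{proof}
We first check that
\begin{equation}\label{eq:XU}
|X^kU|\lesssim W,\qquad k\ge0 .
\end{equation}
For $n\ge1$ we have $X^nx_j=b_n(x_j)$, where $b_n=(b\cdot\nabla)^{n-1}b$ is Lipschitz and vanishes at the origin. So $|X^nz|\lesssim|z|$ both for $z=x_j$ and for $z=x_j-x_l$. By the chain rule, each term of $X^k|z|^{-1}$ is a derivative of $|z|^{-1}$, of some order $s$, multiplied by $s$ components of vectors $X^nz$. Each term is thus $O(|z|^{-1})$, and \eqref{eq:XU} follows. The same bound holds, uniformly in $\delta$, if every $|z|^{-1}$ in $U$ is replaced by $(|z|^2+\delta^2)^{-1/2}$.

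Now fix $k$ and $r<r'<1/2$, and suppose the lemma is known for all smaller values of $k$. Then
\begin{equation}\label{eq:H1}
\norm{X^nu}_{L^2(\Omega_{r'})}\lesssim1,\qquad\norm{\nabla X^nu}_{L^2(\Omega_{r'})}\lesssim m,\qquad 0\le n\le k.
\end{equation}
For $n=0$ this is \eqref{eq:Psi}, and for $n\ge1$ it follows from the lemma for $n-1$. Set $P_0=\Delta$ and $P_{s+1}=[X,P_s]$. Each $P_s$ has order at most two, bounded coefficients, and no term of order zero. Applying $X^k$ to \eqref{eq:u} gives, in $\Omega_{r'}$,
\[
\Delta X^ku=m\sum_{n=0}^k\binom kn(X^{k-n}U)\,X^nu-\sum_{n=0}^{k-1}\binom knP_{k-n}X^nu .
\]
The Leibniz rule for $Uu$ is justified by regularising $U$ as above and letting $\delta\to0$, using \eqref{eq:hardy} and dominated convergence. The first sum, with its factor $m$, is $O(m)$ in $L^2(\Omega_{r'})$ by \eqref{eq:hardy}, \eqref{eq:XU} and \eqref{eq:H1}. The second is $O(m)$ by the induction hypothesis. An application of \eqref{eq:int} to $X^ku$ completes the induction.
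\end{proof}

Choose a real $\zeta\in C_c^\infty(B_{1/3})$ with $\zeta=1$ on $B_{3/10}$, and define on $\R^{3N}$
\[
f_0=\zeta(x)u,\qquad f_p=m^{-1}\zeta(x)\,\p_pu,\quad p=1,2,3 .
\]
Since $X$ commutes with $\p_p$ on $\Omega_{2/5}$, Lemma \ref{lem:X} yields
\begin{equation}\label{eq:Xf}
\norm{X^kf_0}_{H^2(\R^{3N})}+\sum_{p=1}^3\norm{X^kf_p}_{H^1(\R^{3N})}\lesssim1,\qquad k\ge0 .
\end{equation}

\subsection{The leading singularity}
For $j=2,\dots,N$ let $a_j(\hbx)=f_0(x_j,\hbx)$ be the restriction of $f_0$ to $x=x_j$. By \eqref{eq:Psi} and the continuity of $\Psi$, both $|f_0|$ and the local Lipschitz constant of $f_0$ are $O(\Psi(\hbx))$ at every point. Consequently
\begin{equation}\label{eq:a}
\norm{a_j}_{H^1(\R^{3N-3})}\lesssim1,\qquad |f_0(x,\hbx)-a_j(\hbx)|\lesssim\Psi(\hbx)\,|x-x_j| .
\end{equation}

\begin{lem}\label{lem:cusp}
For $p=1,2,3$,
\[
f_p(\bx)=\sum_{j=2}^Na_j(\hbx)\,\p_p\omega(x-x_j)+g_p(\bx),\qquad
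\norm{g_p}_{L^2(\R^{3N})}+\norm{\nabla_x^2g_p}_{L^2(\R^{3N})}\lesssim1 .
\]
\end{lem}

\begin{proof}
Let $G=m^{-1}\p_pu-u\,\p_pF$. By \eqref{eq:u},
\[
\Delta G=u\,\p_p(V-\Delta F)+U\p_pu-\Delta u\,\p_pF-2\nabla u\cdot\nabla\p_pF .
\]
The product rule applies because $u\in H^2\cap W^{1,\infty}_{\rm loc}$, $V\in W^{1,1}_{\rm loc}$ and $\p_pF\in H^1_{\rm loc}\cap W^{2,1}_{\rm loc}$. We have $|U|+|\nabla^2F|\lesssim W$. Hence \eqref{eq:F}, \eqref{eq:hardy} and Lemma \ref{lem:X} with $k=0$ show that $G$, $\nabla G$ and $\Delta G$ are $O(1)$ in $L^2(\Omega_{2/5})$. By \eqref{eq:int}, $\norm{G}_{H^2(\Omega_{1/3})}\lesssim1$.

Since $f_p=\zeta G+f_0\,\p_pF$, the remainder is
\[
g_p=\zeta G-2Zf_0\,\p_p\omega(x)+\sum_{j=2}^N(f_0-a_j)\,\p_p\omega(x-x_j).
\]
The first two terms are $O(1)$ in $H^2(\R^{3N})$, as $|x|\ge1/4$ on the support of $\zeta$. In the $j$-th summand, $a_j$ does not depend on $x$. By \eqref{eq:omega} and \eqref{eq:a}, this summand and its second $x$-derivatives are therefore bounded by a constant times
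\[
|\nabla_x^2f_0|+\Psi(\hbx)\,e^{-|x-x_j|}\big(|x-x_j|+|x-x_j|^{-1}\big),
\]
which is $O(1)$ in $L^2(\R^{3N})$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:cusp}}\label{sec:proof}

We keep the setting of Section \ref{sec:scale}. For $p,q\in\{0,1,2,3\}$ let
\[
K_{pq}(x,y)=\jp{f_p(x,\cdot\,),f_q(y,\cdot\,)}.
\]
On $B_{3/10}\times B_{3/10}$, where $\zeta(x)=\zeta(y)=1$, we have for $p,q\ge1$
\begin{equation}\label{eq:K}
\p_x^{e_p}\p_y^{e_q}\gamma_u=m^2K_{pq},\qquad\p_x^{e_p}\gamma_u=mK_{p0},\qquad\p_y^{e_q}\gamma_u=mK_{0q}.
\end{equation}
By the \textit{transform} of a kernel $K$ we mean $\widetilde K(\xi,\eta)=\iint e^{-i\xi\cdot x+i\eta\cdot y}K(x,y)\,dx\,dy$. Thus
\[
\widetilde K_{pq}(\xi,\eta)=\jp{\widehat f_p(\xi),\widehat f_q(\eta)},
\]
and $\nabla_x$, $\nabla_y$ become multiplication by $i\xi$, $-i\eta$. A distribution whose transform lies in $L^1(\R^6)$ is a continuous function, bounded by the $L^1$ norm of the transform.

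The singular part of $\gamma_u$ is built from two functions on $\R^3$. The first is the localised and rescaled version of $\tau$,
\begin{equation}\label{eq:mu}
\mu(t)=M^{-1}m^3\zeta(t)^2\tau(mt),\qquad\text{for which}\qquad
\widehat\mu(\kappa)=\sum_{j=2}^N\int e^{-i\kappa\cdot x_j}|a_j|^2\,d\hbx .
\end{equation}
The second is $h=\omega*\omega$, with $\widehat h=\widehat\omega^{\,2}=4\pi^2\jp\xi^{-8}$. Recall that $(\lambda+|\xi|^2)^{-1}$ is the Fourier transform of $e^{-\sqrt\lambda|z|}/(4\pi|z|)$. Differentiating three times at $\lambda=1$ gives
\[
h(z)=\frac\pi{48}e^{-|z|}\big(3+3|z|+|z|^2\big)=\frac\pi{48}\sum_{n=0}^\infty\frac{(-1)^n(n-1)(n-3)}{n!}|z|^n .
\]
The powers $|z|$ and $|z|^3$ are absent. It follows that
\begin{equation}\label{eq:h}
h\in C^4(\R^3)\cap W^{5,\infty}(\R^3)\cap C^\infty(\R^3\setminus\{0\}),\qquad h(z)+\frac\pi{720}|z|^5\in C^6(\R^3).
\end{equation}

\subsection{Differentiating along the diagonal}

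\begin{lem}\label{lem:decay}
For every integer $s\ge0$ and all $p,q\in\{0,1,2,3\}$,
\[
\iint\jp{\xi-\eta}^s\,|\widetilde K_{pq}(\xi,\eta)|\,d\xi\,d\eta\lesssim1,\qquad|\widehat\mu(\kappa)|\lesssim\jp\kappa^{-s}.
\]
In particular $\mu$ is smooth and each of its derivatives is $O(1)$.
\end{lem}

\begin{proof}
If $f\in H^1(\R^{3N})$ is supported in $\Omega_{2/5}$, then $\widehat{Xf}(\xi)=(iv\cdot\xi+T)\widehat f(\xi)$. For two such functions $f$ and $g$, the skew-symmetry of $T$ gives
\[
iv\cdot(\xi-\eta)\,\jp{\widehat f(\xi),\widehat g(\eta)}=\jp{\widehat{Xf}(\xi),\widehat g(\eta)}+\jp{\widehat f(\xi),\widehat{Xg}(\eta)}.
\]
Apply this $s+4$ times, starting from $f_p$ and $f_q$, for each of the three choices of $v$. By \eqref{eq:Xf} and Plancherel's theorem we obtain
\[
\jp{\xi-\eta}^{s+4}|\widetilde K_{pq}(\xi,\eta)|\le S(\xi)S(\eta),\qquad\norm{S}_{L^2(\R^3)}\lesssim1 .
\]
As $\jp\cdot^{-4}\in L^1(\R^3)$, the first bound follows from Young's inequality.

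For the second, let $\theta_\delta\ge0$ be a smooth function of integral one supported in $B(0,\delta)$, where $\delta<1/15$, and put
\[
I_\delta=\int e^{-i\kappa\cdot x}\theta_\delta(x-x_j)|f_0|^2\,d\bx .
\]
As $\delta\to0$, this tends to the $j$-th term of $\widehat\mu(\kappa)$ in \eqref{eq:mu}, by \eqref{eq:Psi} and dominated convergence. On the support of the integrand both $x$ and $x_j$ lie in $B_{2/5}$, so there $X\theta_\delta(x-x_j)=0$ and $Xe^{-i\kappa\cdot x}=-i(v\cdot\kappa)e^{-i\kappa\cdot x}$. Integrating by parts $s$ times gives
\[
|v\cdot\kappa|^s|I_\delta|\le\int\theta_\delta(x-x_j)\,\big|X^s|f_0|^2\big|\,d\bx
\lesssim\sum_{n=0}^s\int\sup_x|X^nf_0(x,\hbx)|^2\,d\hbx\lesssim1 .
\]
The last step uses $H^2(\R^3)\subset L^\infty(\R^3)$ and \eqref{eq:Xf}. It remains to let $\delta\to0$ and to vary $v$ and $s$.
\end{proof}

Both theorems follow from the next statement, which is proved in Section \ref{sec:prop}.

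\begin{prop}\label{prop:main}
The function $\Gamma(x,y)=\gamma_u(x,y)-m^2\mu(y)h(x-y)$ is of class $C^5$ on $B_{3/10}\times B_{3/10}$. On this set, for $|\alpha|+|\beta|=5$,
\[
|\p_x^\alpha\p_y^\beta\Gamma|\lesssim
\begin{cases}
m^2&\text{if }|\alpha|,|\beta|\ge1,\\
m&\text{otherwise.}
\end{cases}
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $x$ and $y$, take $m=m(x,y)$ and $w_0=(x+y)/2$. Both points lie within $m/4$ of $w_0$. Hence $|w_0|\ge3m/4$, the points $x/m$ and $y/m$ belong to $B_{3/10}$, and $B(w_0,3/4)\subset B(x,1)\cap B(y,1)$. The last inclusion gives
\[
M\le\norm{\rho}_{L^1(B(x,1))}^{1/2}\norm{\rho}_{L^1(B(y,1))}^{1/2}.
\]
By \eqref{eq:h} and Lemma \ref{lem:decay}, the term $m^2\mu(y)h(x-y)$ is smooth off the diagonal, with fifth derivatives $O(m^2)$. So off the diagonal $\gamma_u$ is $C^5$ and obeys the bounds of Proposition \ref{prop:main}. The theorem now follows from
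\[
\p_x^\alpha\p_y^\beta\gamma(x,y)=Mm^{-5}(\p_x^\alpha\p_y^\beta\gamma_u)(x/m,y/m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
Take $m=\min\{1,|w_0|\}$. By \eqref{eq:mu} and Lemma \ref{lem:decay}, $\tau$ is smooth near $w_0$. For $x,y$ near $w_0$,
\[
M\,\Gamma(x/m,y/m)=\gamma(x,y)-m^5\tau(y)\,h\big((x-y)/m\big).
\]
The left side is $C^5$, and the claim follows from \eqref{eq:h}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}\label{sec:prop}
It suffices to show that every distributional derivative of $\Gamma$ of order five is continuous and satisfies the stated bound.

\medskip
\noindent\textit{Mixed derivatives.}
Let $\alpha=\alpha'+e_p$ and $\beta=\beta'+e_q$, so that $|\alpha'|+|\beta'|=3$. The transforms of $\p_x^{\alpha'}\p_y^{\beta'}K_{pq}$ and of $(-1)^{|\beta|}\mu(y)(\p^{\alpha+\beta}h)(x-y)$ are, respectively,
\[
\Lambda=(i\xi)^{\alpha'}(-i\eta)^{\beta'}\widetilde K_{pq}(\xi,\eta),\qquad
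\Lambda_0=(i\xi)^\alpha(-i\xi)^\beta\,\widehat\omega(\xi)^2\,\widehat\mu(\xi-\eta).
\]
We claim that
\begin{equation}\label{eq:L1}
\norm{\Lambda-\Lambda_0}_{L^1(\R^6)}\lesssim1 .
\end{equation}
By \eqref{eq:K}, this implies that $\p_x^\alpha\p_y^\beta\gamma_u-(-1)^{|\beta|}m^2\mu(y)(\p^{\alpha+\beta}h)(x-y)$ is continuous and $O(m^2)$. The remaining terms of $\p_x^\alpha\p_y^\beta\Gamma$ carry the factor $m^2$ and at most four derivatives of $h$, so they too are continuous and $O(m^2)$.

To prove \eqref{eq:L1}, we split $\R^6$ into the region
\[
\mathcal N=\big\{(\xi,\eta):|\xi-\eta|\le\tfrac12\jp\xi^{1/8}\big\}
\]
and its complement. Outside $\mathcal N$ we have $\jp\xi+\jp\eta\lesssim\jp{\xi-\eta}^8$, and hence
\[
|\Lambda|\lesssim\jp{\xi-\eta}^{24}|\widetilde K_{pq}(\xi,\eta)|,\qquad
|\Lambda_0|\lesssim\jp\xi^{-4}\jp{\xi-\eta}^8|\widehat\mu(\xi-\eta)| .
\]
Both right sides have integral $O(1)$, by Lemma \ref{lem:decay}.

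On $\mathcal N$ we have $\jp\eta\asymp\jp\xi$, and we use Lemma \ref{lem:cusp} in the form
\[
\widehat f_p(\xi)=i\xi_p\,\widehat\omega(\xi)A(\xi)+\widehat g_p(\xi),\qquad A(\xi)=\sum_{j=2}^Ne^{-i\xi\cdot x_j}a_j .
\]
Here $\norm{A(\xi)}\lesssim1$, and $R(\xi)=\norm{\widehat g_p(\xi)}+\norm{\widehat g_q(\xi)}$ satisfies $\int\jp\xi^4R(\xi)^2\,d\xi\lesssim1$. Since $|\xi_p\widehat\omega(\xi)|\lesssim\jp\xi^{-3}$, it follows that on $\mathcal N$
\begin{equation}\label{eq:near}
\Lambda=(i\xi)^\alpha(-i\eta)^\beta\,\widehat\omega(\xi)\widehat\omega(\eta)\jp{A(\xi),A(\eta)}
+O\big(R(\xi)+R(\eta)+\jp\xi^3R(\xi)R(\eta)\big).
\end{equation}
Next,
\[
\jp{A(\xi),A(\eta)}=\sum_{j,l=2}^N\int e^{-i\xi\cdot x_j+i\eta\cdot x_l}a_j\overline{a_l}\,d\hbx=\widehat\mu(\xi-\eta)+O(\jp\xi^{-1}).
\]
Indeed, the terms with $j=l$ add up to $\widehat\mu(\xi-\eta)$ by \eqref{eq:mu}. If $j\ne l$ we integrate by parts once in $x_j$, using that $a_j\overline{a_l}$ is $O(1)$ in $W^{1,1}$ by \eqref{eq:a}. Also, by the mean value theorem,
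\[
\eta^\beta\widehat\omega(\eta)=\xi^\beta\widehat\omega(\xi)+O\big(|\xi-\eta|\jp\xi^{|\beta|-5}\big)\qquad\text{on }\mathcal N,
\]
and $|\xi-\eta||\widehat\mu(\xi-\eta)|\lesssim1$. The first term in \eqref{eq:near} is therefore $\Lambda_0+O(\jp\xi^{-4})$. Using $2R(\xi)\le\jp\xi^{-7/2}+\jp\xi^{7/2}R(\xi)^2$ and $2R(\xi)R(\eta)\le R(\xi)^2+R(\eta)^2$, we arrive at
\[
|\Lambda-\Lambda_0|\lesssim\Theta(\xi)+\Theta(\eta)\quad\text{on }\mathcal N,\qquad
\Theta(\xi)=\jp\xi^{-7/2}+\jp\xi^{7/2}R(\xi)^2 .
\]
The section of $\mathcal N$ at fixed $\xi$ has volume $O(\jp\xi^{3/8})$, and the section at fixed $\eta$ has volume $O(\jp\eta^{3/8})$. Thus
\[
\iint_{\mathcal N}|\Lambda-\Lambda_0|\,d\xi\,d\eta\lesssim\int\big(\jp\xi^{-25/8}+\jp\xi^{31/8}R(\xi)^2\big)\,d\xi\lesssim1,
\]
which proves \eqref{eq:L1}.

\medskip
\noindent\textit{Pure derivatives.}
Let $\beta=0$ and $\alpha=\alpha'+e_p$ with $|\alpha'|=4$. By \eqref{eq:K},
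\[
\p_{x+y}^{\alpha'}\p_x^{e_p}\Gamma=m\,\p_{x+y}^{\alpha'}K_{p0}-m^2(\p^{\alpha'}\mu)(y)\,(\p_ph)(x-y).
\]
The transform of $\p_{x+y}^{\alpha'}K_{p0}$ is $(i(\xi-\eta))^{\alpha'}\widetilde K_{p0}$, so the right side is continuous and $O(m)$ by Lemma \ref{lem:decay}. Expanding $\p_{x+y}^{\alpha'}$ shows that the left side equals $\p_x^\alpha\Gamma$ plus mixed derivatives of order five, which were treated above. Hence $\p_x^\alpha\Gamma$ is continuous and $O(m)$. For $\alpha=0$ and $\beta=\beta'+e_q$, the same argument applies to
\[
\p_{x+y}^{\beta'}\p_y^{e_q}\Gamma=m\,\p_{x+y}^{\beta'}K_{0q}-m^2\p_y^{e_q}\big[(\p^{\beta'}\mu)(y)\,h(x-y)\big].
\]
This completes the proof. \qed

\end{document}
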